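\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem*{example}{Example}

\title{Invariant Tubes and Perpetual Averaging in\\ Volume-Preserving Mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
Near a rank-one resonance, a volume-preserving map with one action and $d$ angles is approximated for a finite time by an area-preserving twist or nontwist map. We show that the phase portrait of this approximation is valid for all time. For analytic maps that satisfy an explicit nondegeneracy condition, every orbit conserves a corrected averaged Hamiltonian up to an exponentially small error, and rotational, meandering and tubular invariant tori fill the resonance zone up to an exponentially small volume. For the three-dimensional standard map the condition follows from the curvature of the frequency map; with three angles, the usual KAM condition is not enough. Treating all resonances together, we show that invariant tori fill all but an exponentially small part of the phase space of a typical three-dimensional standard map.
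\end{abstract}

\section{Introduction}

Particles in a periodically stirred, incompressible fluid and the lines of a magnetic field are both advanced by volume-preserving maps \cite{CFP96,TH85}. How well such a system mixes depends largely on its codimension-one invariant tori, since no orbit can cross them. It is therefore natural to ask how much of the phase space these tori occupy.

For nearly integrable maps with one action and $d$ angles, most of the unperturbed tori persist when the frequency map has a nonzero Wronskian \cite{CS90a,Xia92}; see also \cite{BHS96}, and \cite{VM12} for maps with a slow angle. These theorems do not describe the resonance zones, where the unperturbed tori are destroyed. Cheng and Sun found periodic invariant circles in such zones \cite{CS90b}. Dullin and Meiss \cite{DM12} showed that the slow dynamics near a rank-one resonance is approximated by an area-preserving twist or nontwist map. In a zone of width $\kappa$, their error is $\cO(\kappa^n)$, for any $n$, during $\cO(1/\kappa)$ iterates. Their computations, and those of \cite{Mei12}, suggest much more: orbits seem to remain indefinitely on tubes and meandering tori that follow the curves of the averaged map. Our purpose is to prove this.

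The corresponding Hamiltonian problem has a long history. Arnold used invariant tori to prove the perpetual conservation of an adiabatic invariant \cite{Arn63}, and Neishtadt showed that analytic averaging leaves an exponentially small remainder \cite{Nei84}; see also \cite{Pos93,GV24}. Librational tori are constructed in \cite{MNT15}, and meandering tori in \cite{Sim98,KKP26}. It was conjectured in \cite[Remark 6.17]{AKN06} that, with two degrees of freedom, the complement of all tori is generically exponentially small, and Biasco and Chierchia obtained this for mechanical systems \cite{BC19,BC23}. We borrow several ideas from these works, as noted below. They do not apply to one-action maps with $d\ge2$, where a single action must control $d$ frequencies. The new question is whether it still does so inside a resonance.

After fixing the setting in \S\ref{sec:maps}, we look at the standard volume-preserving map in \S\ref{sec:example}. In \S\ref{sec:general} we formulate a nondegeneracy condition for a general resonance, as the linear independence of certain loop integrals of the averaged flow. We show that it controls the frequencies even very close to a separatrix.

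The main result, Thm.~\ref{thm:main}, is proved in \S\ref{sec:averaging}. If the fast frequency has Diophantine exponent $\tau$, then every orbit conserves a corrected averaged Hamiltonian, for all time, up to the error
\[
 \rho=\exp\big(-c\,\kappa^{-1/(\tau+1)}\big).
\]
Moreover, invariant tori fill all but a fraction $\cO(\rho)$ of the zone, separatrix layers included. The theorem allows any $d\ge2$ and any order of contact between the frequency curve and the resonance.

In \S\ref{sec:twist} we verify the nondegeneracy condition for the three-dimensional standard map, at both transverse and tangent resonances. We also give a four-dimensional map with nonzero Wronskian for which an arbitrarily small perturbation drives orbits across all of the tubes. Finally, in \S\ref{sec:global} we show that the tori of a typical three-dimensional standard map with forcing amplitude $\eps$ miss a volume of at most $\exp(-\eps^{-b})$, for some $b>0$.

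\section{One-Action Maps}\label{sec:maps}

As in \cite{DM12}, we consider maps $f_\eps$ on $\bT^d\times\bR$, $d\ge2$, of the form
\begin{equation}\label{eq:map}
 x'=x+\Omega(z')+\eps X(x,z;\eps),\qquad z'=z+\eps Z(x,z;\eps).
\end{equation}
We assume throughout that $\Omega$, $X$ and $Z$ are real analytic, and that each $f_\eps$ preserves volume and has zero net flux. The last condition means that the algebraic volume between a horizontal torus and its image vanishes. The map has \emph{standard form} if $X=0$ and $Z=g(x)$, with $g$ of zero mean. By an \emph{invariant torus} we mean an analytic $d$-torus on which some iterate of $f_\eps$ is conjugate to a Diophantine translation.

It is convenient to replace the map by a flow. A \emph{field} will be a vector field $G=G^x\cdot\partial_x+G^z\partial_z$ that is real analytic in $(x,z)$, bounded and one-periodic in $t$, and continuous for $t\notin\bZ$. It is \emph{exact} if it is divergence free and $G^z$ has zero mean in $x$. Its flux through every closed hypersurface then vanishes. The bracket of two exact fields is exact, since $\iota_{[S,G]}\mathrm{vol}=d(\iota_S\iota_G\mathrm{vol})$.

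Write $f_\eps=\varphi^1\circ u_\eps$, where $\varphi^t(x,z)=(x+t\Omega(z),z)$ and $u_\eps=id+\eps(X,Z)$. The maps $\varphi^t\circ u_{t\eps}$, $0\le t\le1$, preserve volume and have zero flux, so their generator is exact. Thus $f_\eps$ is the time-one map of $\Omega\cdot\partial_x+G$, where
\begin{equation}\label{eq:G}
 G=\eps\big[(X+t\,\Omega'(z)Z)\cdot\partial_x+Z\,\partial_z\big]+\cO(\eps^2),\qquad 0\le t<1,
\end{equation}
and $X,Z$ are evaluated at $(x-t\Omega(z),z;0)$. For the standard form there is no $\cO(\eps^2)$ term.

We write $|k|$ for the $1$-norm, $U_a$ for the complex $a$-neighborhood of a set $U\subset\bR$, and $c,C$ for positive constants that may change from line to line.

\section{Example: Tubes and Meandering Tori}\label{sec:example}

The model studied in \cite{DM12} has standard form, with
\[
 \Omega(z)=(a_1+z,\;a_2+a_3z^2),\qquad g=-\sin2\pi x_1-\sin2\pi x_2-\sin2\pi(x_1-x_2),
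\]
where we have set the amplitudes to one and take $a_3>0$.

Near the transverse resonance $z^*=-a_1$, put $\eta=x_1$ and $z=z^*+\kappa\zeta$ with $\kappa=\eps^{1/2}$. Averaging over $x_2$ gives the pendulum $H_0=\frac12\zeta^2-\frac1{2\pi}\cos2\pi\eta$, whose librations correspond to tubes. If a libration has period $T$, then to leading order the frequencies on the tube are
\[
 \frac{\kappa}{T}\qquad\text{and}\qquad \Omega_2(z^*)+\frac{a_3\kappa^2}{T}\oint\zeta^2dt .
\]
As the energy varies, these trace a curve that is unlike the parabola $\Omega$: it is compressed differently in the two directions, and it is singular at the separatrix. For KAM theory to apply it should not be a straight line. That is, $1$, $T$ and $\oint\zeta^2dt$ should be independent functions of the energy.

Near the tangency at $z^*=0$, put $\eta=x_2$, $z=\kappa\zeta$ and $a_2=-\kappa^2\Delta$ with $\kappa=\eps^{1/3}$. The averaged Hamiltonian is now
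\[
 H_0=\tfrac13a_3\zeta^3-\Delta\zeta-\tfrac1{2\pi}\cos2\pi\eta ,
\]
and the relevant functions are $1$, $T$ and $\oint\zeta\,dt$. The separatrices reconnect at $\Delta_R=(9a_3/16\pi^2)^{1/3}$, and there are meandering curves for $0<\Delta<\Delta_R$.

Corollary~\ref{cor:std} will apply to both resonances for all small $\eps$, provided that the fast frequency is Diophantine and $\Delta\ne0,\Delta_R$. If this frequency is a quadratic irrational, for example, the fraction of the zone not covered by tori is at most $\exp(-c\eps^{-1/4})$ in the first case and $\exp(-c\eps^{-1/6})$ in the second.

\section{Nondegeneracy at a Rank-One Resonance}\label{sec:general}

Suppose that $m\cdot\Omega(z^*)=n$, where $(m,n)\in\bZ^d\times\bZ$ is coprime, and let $\Lambda=\bZ(m,n)$. As in \cite{DM12}, the fast frequency is assumed to be Diophantine. An equivalent statement is that, for some $0<\gamma\le1$ and $\tau>0$,
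\begin{equation}\label{eq:dioph}
 |k\cdot\Omega(z^*)-j|\ge\gamma|k|^{-\tau}\qquad\text{for all }(k,j)\notin\Lambda,\ k\ne0 .
\end{equation}
Let $p$ be the order of contact, so that $m\cdot\Omega(z)-n=\beta(z-z^*)^p+\dots$ with $\beta\ne0$. Set
\[
 \kappa=\eps^{1/(p+1)},\qquad J=(\eta,\zeta)=\big(m\cdot x-nt,\ (z-z^*)/\kappa\big)\in\bT\times\bR .
\]
At integer times $\eta=m\cdot x$. To unfold a tangency we allow $\Omega$ in \eqref{eq:map} to be replaced by $\Omega+\kappa^p\delta$, for a fixed $\delta\in\bR^d$, and put $\Delta=-m\cdot\delta$. When $p=1$ we take $\delta=0$.

In terms of Fourier coefficients in $x$, the resonant average of $Z$ is $\bar Z(\eta)=\sum_jZ_{jm}(z^*;0)e^{2\pi ij\eta}$, and $\bar X$ is defined similarly. The mean of $\bar Z$ is zero, and the averaged Hamiltonian is
\begin{equation}\label{eq:H0}
 H_0(\eta,\zeta)=\frac{\beta}{p+1}\zeta^{p+1}-\Delta\zeta+V(\eta),\qquad V'=-\bar Z .
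\end{equation}

We also need the drift of the fast angles. Choose any vectors $v_1,\dots,v_{d-1}$ that complete $m$ to a basis of $\bR^d$. Let $q_i$ be the smaller of $p+1$ and the order of vanishing of $v_i\cdot(\Omega(z)-\Omega(z^*))$ at $z^*$, and set
\begin{equation}\label{eq:F0}
 F^0_i(\eta,\zeta)=\frac{v_i\cdot\Omega^{(q_i)}(z^*)}{q_i!}\,\zeta^{q_i}+
 \begin{cases}v_i\cdot\bar X(\eta),&q_i=p+1,\\0,&q_i\le p.\end{cases}
\end{equation}
We call $(H_0,F^0)$ the \emph{model}. The following definitions apply to any analytic model on the cylinder.

The regular closed level curves of $H_0$ come in families parameterized by the energy $E$. On each family, define
\[
 T(E)=\oint dt,\qquad T_i(E)=\oint F_i^0\,dt,
\]
where $t$ is the time of the flow of $H_0$. The family is \emph{nondegenerate} if
\begin{equation}\label{eq:nondeg}
 1,\ T,\ T_1,\ \dots,\ T_{d-1}\quad\text{are linearly independent functions of }E .
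\end{equation}
A connected component of a level set is \emph{simple} if it contains either no critical point or a single nondegenerate one. It is \emph{admissible} if it is simple and the families adjacent to it are nondegenerate. A compact set $D$ is admissible if every level component that meets it is admissible. In that case a small closed neighborhood of $D$ is admissible as well.

Condition \eqref{eq:nondeg} concerns only the model, but we will have to use it for a perturbed pair $(H,F)$ at an exponentially small distance from the separatrix. The next lemma makes this possible. The logarithmic expansion in its first part is classical, and plays a similar role in \cite{BC19}.

\begin{lem}[Loop Integrals]\label{lem:loop}
Let $\Gamma$ be an admissible component. There are $h_0>0$ and an integer $L$ such that the following holds for every real analytic $(H,F)$ that is sufficiently close to $(H_0,F^0)$ on a fixed complex neighborhood of $\Gamma$. Let $E_c$ be the critical value of $H$ near $\Gamma$, or $H_0(\Gamma)$ if $\Gamma$ is regular, and put $h=E-E_c$. On each adjacent family, for $0<|h|\le h_0$:
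\begin{enumerate}
\item[(i)] The integrals $T$ and $T_i$ of $(H,F)$ have the form $A(h)\log|h|+B(h)$, with $A$ and $B$ holomorphic and uniformly bounded on $|h|<2h_0$.
\item[(ii)] For each real unit vector $(b_0,\dots,b_d)$, the function $u=b_0T+\sum_{i=1}^{d-1}b_iT_i+b_d$ satisfies
\[
 \max_{0\le j\le L}|u^{(j)}(h)|\ge|h|^L .
\]
\end{enumerate}
\end{lem}

\begin{proof}
If $\Gamma$ is regular, (i) holds with $A=0$ by the implicit function theorem. Otherwise the Morse lemma gives holomorphic coordinates, depending continuously on $H$, in which $H=E_c+y_1y_2$. Let $F$ stand for any of $1,F_1,\dots,F_{d-1}$, and expand $F\,d\eta\wedge d\zeta=\sum F_{ij}y_1^iy_2^j\,dy_1\wedge dy_2$. On the level $h$ we have
\[
 F\,dt=\pm\sum F_{ij}\,y_1^{i-j-1}h^j\,dy_1 .
\]
At a center the loop integral is a residue, proportional to $\sum F_{ii}h^i$, so again $A=0$.

At a saddle the coordinates are real. The curve passes once or twice through a small box $|y_1|,|y_2|\le y_0$, with $|y_1|$ running between $|h|/y_0$ and $y_0$. The terms with $i\ne j$ integrate to a convergent power series in $h$, and the arcs outside the box also contribute holomorphic functions. The terms with $i=j$ give the logarithm, with
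\begin{equation}\label{eq:A}
 A(h)=\mathrm{const}\sum_iF_{ii}h^i,\qquad\mathrm{const}\ne0 .
\end{equation}
This proves (i), and shows that $A$ and $B$ depend continuously on $(H,F)$.

Now write $u=A\log|h|+B$, and let $A_i,B_i$ be the Taylor coefficients. For the model, the linear map $b\mapsto(A,B)$ is injective by \eqref{eq:nondeg}, so it stays injective after truncation at some order $l$. By continuity,
\[
 \max_{i\le l}\,(|A_i|+|B_i|)\ge c
\]
for all unit vectors $b$ and all nearby $(H,F)$. Let the maximum be attained at $i_0$. With $\vartheta=h\,d/dh$, the operator $(\vartheta-i)^2$ annihilates $h^i$ and $h^i\log|h|$. Therefore $\tilde u=\prod_{i\le l,\,i\ne i_0}(\vartheta-i)^2u$ satisfies
\[
 \tilde u=h^{i_0}(\tilde A\log|h|+\tilde B)+\cO(h^{l+1}\log|h|),\qquad
 (\vartheta-i_0)\tilde u=h^{i_0}\tilde A+\cO(h^{l+1}\log|h|),
\]
where $\tilde A,\tilde B$ are constants with $|\tilde A|+|\tilde B|\ge c$. Solving for these constants gives $|\tilde u|+|\vartheta\tilde u|\ge c|h|^l/\big|\log|h|\big|$ for small $h$. Both $\tilde u$ and $\vartheta\tilde u$ are bounded combinations of $u,\dots,u^{(2l+1)}$, so (ii) holds with $L=2l+2$ once $h_0$ is small.
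\end{proof}

\section{Averaging for All Time}\label{sec:averaging}

A single normal form lemma will serve both for averaging and for the construction of tori. It is a divergence-free, time-periodic version of P\"oschel's lemma \cite{Pos93}.

Fix a compact set $U\subset\bR$ and a scale $0<r\le1$. The \emph{$s$-domain} is $\{|\mathrm{Im}\,x_i|<s,\ z\in U_{rs}\}$, and we set
\[
 \|G\|_s=\sum_{k\in\bZ^d}e^{2\pi s|k|}\sup_{z\in U_{rs},\,t}\big(|G^x_k|+r^{-1}|G^z_k|\big).
\]
Displacements in $z$ are likewise measured in units of $r$. Let $\Lambda$ be either $\bZ(m,n)$ or $\{0\}$, and let $\Pi$ be the projection onto the harmonics $e^{2\pi i(k\cdot x-jt)}$ with $(k,j)\in\Lambda$. It has norm one and preserves exactness. A field $N$ is \emph{resonant} if $\Pi N=N$.

\begin{lem}[Normal Form]\label{lem:nf}
There are $c,C>0$, depending only on $d$, with the following property. Let $0<\sigma<s$, $K\ge1/\sigma$ and $0<\alpha\le1$. Suppose that $\omega$ is real analytic on $U_{rs}$, and that on this set
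\[
 |\omega'|\le\alpha/r,\qquad|k\cdot\omega-j|\ge\alpha\quad\text{for }|k|\le K,\ (k,j)\notin\Lambda .
\]
Let $G$ be exact, with $\|G\|_s\le\mu\le c\alpha/K$, and put $\nu=\|G-\Pi G\|_s$. Then there is an injective, time-periodic, volume-preserving map $\Phi$ of the $(s-\sigma)$-domain into the $s$-domain that transforms $\omega\cdot\partial_x+G$ into $\omega\cdot\partial_x+N+P$. Here $N$ and $P$ are exact, $N$ is resonant, and
\[
 \|N-\Pi G\|_{s-\sigma}\le\frac{CK\mu\nu}{\alpha},\qquad
 \|P\|_{s-\sigma}\le2^{1-K\sigma}\nu,\qquad|\Phi-id|\le\frac{C\nu}{\alpha}.
\]
\end{lem}

\begin{proof}
We take $\lfloor K\sigma\rfloor$ steps, each of which reduces $s$ by $1/K$. Start with $N_0=\Pi G$ and $P_0=G-\Pi G$. Given $N_i$ and $P_i$ with $\Pi P_i=0$, let $Q_i$ be the part of $P_i$ with $|k|\le K$. With $Y=\partial_t+\omega\cdot\partial_x$, the homological equation $[Y,S_i]=Q_i$ reads
\begin{equation}\label{eq:hom}
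 YS_i^z=Q_i^z,\qquad YS_i^x=Q_i^x+\omega'S_i^z .
\end{equation}
We solve it by dividing each harmonic by $2\pi i(k\cdot\omega-j)$. For fixed $k$, the sum of $|k\cdot\omega-j|^{-2}$ over the nonresonant $j$ is at most $C\alpha^{-2}$. The Cauchy--Schwarz and Parseval inequalities in $t$, together with $|\omega'|\le\alpha/r$, then give $\|S_i\|\le C\|Q_i\|/\alpha$.

The field $S_i$ is Lipschitz in $t$. It is also exact. Indeed, $Y(\mathrm{div}\,S_i)=\mathrm{div}\,Q_i=0$ and $Y$ is injective on the harmonics that occur, while the mean of $S_i^z$ vanishes with that of $Q_i^z$.

Let $\Phi_i$ be the time-one map of $S_i$, with $t$ frozen. It transforms $Y+N_i+P_i$ into $Y+N_i+(P_i-Q_i)+B_i$, where
\[
 B_i=\sum_{l\ge1}\frac1{l!}\,\mathrm{ad}_{S_i}^l\Big(N_i+P_i-\frac{Q_i}{l+1}\Big).
\]
By Cauchy's estimate, $\|[S,G]\|_{s-a}\le Ca^{-1}\|S\|_s\|G\|_s$. Using this $l$ times with $a=1/(lK)$ shows that $\mathrm{ad}_{S_i}^l/l!$ has norm at most $(CK\|S_i\|)^l$ for a total loss of $1/K$. As long as $\|N_i\|+\|P_i\|\le4\mu$, we conclude that on the next domain
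\[
 \|B_i\|\le\frac{CK\mu}{\alpha}\|P_i\|,\qquad\|P_i-Q_i\|\le e^{-2\pi}\|P_i\| .
\]
Set $N_{i+1}=N_i+\Pi B_i$ and $P_{i+1}=P_i-Q_i+B_i-\Pi B_i$. For small $c$ the norm of $P_i$ is at least halved at each step, and the bound $4\mu$ persists. Summation gives the three estimates. Since $Q_{i+1}$ comes only from $B_i$, we also have
\begin{equation}\label{eq:later}
 \sum_{i\ge1}\|S_i\|\le CK\mu\nu/\alpha^2 .\qedhere
\end{equation}
\end{proof}

Iterating this lemma yields a form of the theorem of \cite{CS90a,Xia92} in which all constants enter polynomially. The iteration follows Arnold \cite{Arn63}, and the nondegeneracy hypothesis is of R\"ussmann's type \cite{Rus01}.

\begin{lem}[Invariant Graphs]\label{lem:kam}
For each $L$ there is an $L'$ such that the following holds for all small $\rho$. Let $U$ be a closed interval of length at most $1/\rho$. Let $\omega$ be real analytic, with $|\omega|\le1/\rho$ on $U_\rho$ and
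\begin{equation}\label{eq:russ}
 \max_{1\le j\le L}|v\cdot\omega^{(j)}(z)|\ge\rho|v|\qquad\text{for all }z\in U,\ v\in\bR^d .
\end{equation}
Let $P$ be exact, with $|P|\le\rho^{L'}$ for $|\mathrm{Im}\,x_i|<\rho$ and $z\in U_\rho$. Then there is a compact $\cC\subset U$ with $|U\setminus\cC|\le\rho$ such that, for each $z_0\in\cC$, the flow of $\omega\cdot\partial_x+P$ has a time-periodic invariant graph over the angles within $\rho$ of $z=z_0$. At $t=0$ these graphs are invariant tori of the time-one map, and their union has volume at least $|\cC|$.
\end{lem}

\begin{proof}
Put $\tau'=L(d+4)$ and $L''=(L+3)(\tau'+4)$. Let $K_i=2^iK_0$, where $K_0$ is a large power of $1/\rho$, and
\[
 \alpha_i=K_i^{-\tau'},\qquad r_i=K_i^{-\tau'-2},\qquad s_0=\rho/2,\qquad s_{i+1}=s_i-K_i^{-1/2}>\rho/4 .
\]
Start with $\omega_0=\omega$, $P_0=P$ and $U^{-1}=U$. Given the field $\omega_i\cdot\partial_x+P_i$, define
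\[
 U^i=\{z\in U^{i-1}:\ |k\cdot\omega_i(z)-j|\ge2\alpha_i\ \text{ for all }0<|k|\le K_i,\ j\in\bZ\}.
\]
Assume inductively that, on the domain determined by $U^i$, $r_i$ and $s_i$,
\[
 \mu_i=\|P_i\|_{s_i}\le K_i^{-L''},\qquad|\omega_i'|\le K_i .
\]
This holds for $i=0$ if $L'$ is large. The divisors are then at least $\alpha_i$ on the complex domain, so Lem.~\ref{lem:nf} applies with $\Lambda=\{0\}$. It gives a map $\Phi_i$ and an exact resonant field, which must have the form $(\omega_{i+1}-\omega_i)\cdot\partial_x$ and has norm at most $2\mu_i$. Allowing for the change of scale,
\[
 \mu_{i+1}\le2^{\tau'+4-\sqrt{K_i}}\mu_i\le K_{i+1}^{-L''}.
\]
The bound on $\omega_{i+1}'$ follows from Cauchy's estimate.

To estimate the measure, multiply $\omega_{i+1}-\omega_i$ by a smooth cutoff that equals one on $U^i$ and is supported within $r_i\rho/8$ of it. The product has $C^{L+1}$ norm at most $C\mu_i(r_i\rho)^{-L-1}\le K_i^{-1}$. Thus $\omega_i$ agrees on $U^{i-1}$ with a function on $U$ that is $\rho/2$-close to $\omega$ in $C^{L+1}$. For each $k$, we can therefore cut $U$ into $\rho^{-C}$ intervals, on each of which some derivative of $k\cdot\omega_i$ of order between $1$ and $L$ exceeds $c\rho$ in modulus.

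Recall that $|u^{(l)}|\ge a$ on an interval implies $|\{|u|\le\alpha\}|\le C_l(\alpha/a)^{1/l}$ \cite{Pya69}. Each pair $(k,j)$ thus removes a measure of at most $\rho^{-C}\alpha_i^{1/L}$, and at most $CK_i^{d+1}/\rho$ pairs matter. Hence $|U^{i-1}\setminus U^i|\le\rho^{-C}K_i^{-3}\le K_i^{-2}$, and $\cC=\bigcap U^i$ satisfies the stated bound.

By Cauchy's estimate, $\Phi_i-id$ is $\cO(r_iK_i^{-1})$ and its derivative is $\cO(K_i^{-1})$ on half of its domain. The maps $\Psi_i=\Phi_0\circ\dots\circ\Phi_{i-1}$ therefore converge uniformly for $z\in\cC$ and $|\mathrm{Im}\,x|<\rho/16$, and they stay $\rho$-close to the identity in $C^1$. An orbit of $\omega_i\cdot\partial_x+P_i$ that starts in $\bT^d\times\cC$ follows the linear flow up to $\cO(\mu_i)$ for $|t|\le1$. Consequently the limit map conjugates the linear flow with frequency $\lim\omega_i(z_0)$ to the flow on an invariant graph. This frequency is Diophantine by the definition of $U^i$.

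Finally, at $t=0$ the compact sets $\Psi_i(\bT^d\times\cC)$ have volume $|\cC|$, and they converge in the Hausdorff metric. Their limit has at least this volume.
\end{proof}

We now combine Lems.~\ref{lem:loop} and \ref{lem:kam}. An exact resonant field depends only on $J$, and its projection onto the $J$-cylinder is divergence free with zero flux, hence Hamiltonian. Its equations can thus be written
\begin{equation}\label{eq:slow}
 (\dot\eta,\dot\zeta)=\lambda_0(H_\zeta,-H_\eta),\qquad v_i\cdot\dot x=\omega_i+\lambda_iF_i(\eta,\zeta),\quad i=1,\dots,d-1,
\end{equation}
with constants $\lambda_i$ and $\omega_i$. Let $\ell=\gcd(m)$, and let $M\in SL(d,\bZ)$ have last row $m/\ell$.

\begin{lem}[Filling]\label{lem:fill}
Let $(H_0,F^0)$ be real analytic on a complex neighborhood $\mathcal A$ of $\bT\times[-R,R]$. Let $D$ be admissible, and suppose that the level components meeting $D$ lie in $|\zeta|<R$. There are $\rho_0$ and $L'$, depending only on these data, such that the following holds for $\rho<\rho_0$. Suppose that
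\begin{enumerate}
\item[(1)] $N$ has the form \eqref{eq:slow}, with $(H,F)$ within $\rho_0$ of $(H_0,F^0)$ on $\mathcal A$;
\item[(2)] $|n|$, $|\omega_i|$, $|\lambda_i|^{\pm1}$, and the norms of $M$, of the matrix with rows $v_1,\dots,v_{d-1},m$, and of their inverses are at most $1/\rho$;
\item[(3)] $P$ is exact, and $|P|\le\rho^{L'}$ for $|\mathrm{Im}\,x_i|<\rho$ and $\zeta\in[-R,R]_\rho$.
\end{enumerate}
Then the invariant tori of the time-one map of $N+P$ fill $\{(x,\zeta):J\in D\}$ up to a measure $\rho$. Along every orbit that starts in this set, $H$ varies by at most $\rho$ for all time.
\end{lem}

\begin{proof}
By compactness, it suffices to treat the points with $|h|\le h_0/2$ near one component $\Gamma$, in the notation of Lem.~\ref{lem:loop}. Discard the layer $|h|<\rho^2$, which has measure $\cO(\rho^2\log\rho^{-1})$, and consider one adjacent family with $\rho^2\le|h|\le h_0$. There $c\le T\le C\log\rho^{-1}$.

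We first introduce action-angle variables. Put $(\xi,\hat\eta)=Mx-(0,nt/\ell)$, so that $\eta=\ell\hat\eta$. In these variables $N$ is autonomous and independent of $\xi$, while $P$ has period $\ell$ in $t$. A curve of the family lifts to the $(\hat\eta,\zeta)$-cylinder either as $\ell$ closed curves or as one curve that covers it $\ell$ times. On each lifted family let $I$ be the area coordinate, so that $dI/dh$ is $T/\ell$ or $T$. Let $\phi\in\bT$ be the time from an analytic transversal, divided by the period. Finally let $\psi=\xi-\chi(\phi,I)$, where $\chi$ is the time integral, from the transversal, of $\dot\xi$ minus its mean. The coordinates $(\psi,\phi,I)$ preserve volume. After time is rescaled by $\ell$, they transform $N$ into $\omega(I)\cdot\partial_{(\psi,\phi)}$.

By Gr\"onwall's inequality, the flow of $H$ amplifies small complex displacements by at most $e^{CT}\le\rho^{-C}$ during one period. Hence $\omega$, the coordinate map and its derivative are holomorphic and bounded by $\rho^{-C}$ on a complex neighborhood of width $\rho^C$. We may take this neighborhood to map into the domain of $P$. Since the Jacobian determinant is $\pm1$, the inverse of the derivative obeys a similar bound. Thus $P$ becomes a field of size $\rho^{L'-C}$. It is exact, because the tori $I=\mathrm{const}$ are closed hypersurfaces.

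Next we check \eqref{eq:russ}. The mean of $v_i\cdot\dot x$ is $\omega_i+\lambda_iT_i/T$, and the mean of $m\cdot\dot x$ is either $n$ or $n\pm\lambda_0/T$. Therefore
\[
 \omega=\mathrm{const}+\mathsf B\,(T_1/T,\dots,T_{d-1}/T,\,1/T)^{\top},
\]
where the matrix $\mathsf B$ and its inverse are bounded by $\rho^{-C}$. Fix a unit vector $v$ and a level $h_*$. The function $u(h)=T(h)\,v\cdot(\omega(h)-\omega(h_*))$ is a combination of $1,T,T_1,\dots,T_{d-1}$ whose coefficient vector has norm at least $\rho^C$. By Lem.~\ref{lem:loop}, one of its derivatives of order at most $L$ is at least $\rho^C$ in modulus at $h_*$. Leibniz's rule and the change of variable from $h$ to $I$ now give \eqref{eq:russ}, with $\rho^C$ in place of $\rho$.

For large $L'$, Lem.~\ref{lem:kam} therefore applies with a high power of $\rho$ as its small parameter. The resulting tori miss a measure of at most $\rho^2$ in the family, which proves the first claim. Moreover, every band of $h$-width $\rho^2$ in the family contains an entire invariant graph over $(\psi,\phi,t)$. An orbit of the flow cannot cross such a graph, so it cannot traverse the band. Thus $H$ varies by at most $4\rho^2\le\rho$.
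\end{proof}

With these lemmas we can prove the main result.

\begin{thm}[Perpetual Averaging]\label{thm:main}
Suppose that the map \eqref{eq:map} has a resonance satisfying \eqref{eq:dioph}, and that $D$ is an admissible compact set for the model \eqref{eq:H0}--\eqref{eq:F0}. There are $c,C,\kappa_0>0$ such that, for all $0<\kappa<\kappa_0$ and
\[
 \rho=\exp\big(-c\,\kappa^{-1/(\tau+1)}\big),
\]
there is a real analytic function $\cH(x,z)=H_0(J)+\cO(\kappa)$ with the following properties.
\begin{enumerate}
\item[(a)] Every orbit with $J_0\in D$ satisfies
\[
 |\cH(x_t,z_t)-\cH(x_0,z_0)|\le\rho\qquad\text{for all }t\in\bZ .
\]
Moreover, $J_t$ never leaves the component of $\{|H_0-H_0(J_0)|\le C\kappa\}$ that contains $J_0$.
\item[(b)] Invariant tori fill the zone $\{(x,z):J\in D\}$ up to a volume $\kappa\rho$. Each is a small deformation of a component of a regular level set of $\cH$.
\end{enumerate}
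The constants depend on $X$ and $Z$ only through $\bar X$, $\bar Z$, and a bound on a fixed complex domain.
\end{thm}

\begin{proof}
Let $\omega=\Omega+\kappa^p\delta$, and fix a small $s$ for which the field \eqref{eq:G} is analytic. We apply Lem.~\ref{lem:nf} twice, each time with $\sigma=s/4$ and $\alpha=\frac12\gamma K^{-\tau}$.

First take $U=\{z^*\}$, $K=\log^2\kappa$ and $r=K^{-\tau-2}$. By \eqref{eq:dioph}, each nonresonant divisor with $0<|k|\le K$ is at least $\frac12\gamma|k|^{-\tau}$ on the domain, and $\mu\le C\eps/r$. We obtain
\[
 N_1=\Pi G+\cO(\eps^2K^C),
\]
and a remainder $P_1$ that is smaller than every power of $\kappa$. By \eqref{eq:hom}, the first generator is $\cO\big(\eps\sum_k(1+|k|)^{2\tau}e^{-2\pi s|k|}\big)=\cO(\eps)$ on the real domain. By \eqref{eq:later}, the others sum to $\cO(\eps^2K^C)$. The transformation therefore moves $(x,z)$ by $\cO(\eps)$, and $J$ by $\cO(\kappa)$.

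Next take $U=z^*+\kappa[-R,R]$ with $R$ large, $r=\kappa$, and $K=c_1\kappa^{-1/(\tau+1)}$. Then $\kappa K=c_1^{\tau+1}K^{-\tau}$. On this domain $|\omega-\Omega(z^*)|\le C\kappa$ and $\mu\le C\eps/\kappa\le C\kappa$, so the hypotheses hold if $c_1$ is small. Now $\nu\le2\|P_1\|$, so the second transformation and the change in the resonant field are smaller than every power of $\kappa$. The final remainder is at most $2^{1-Ks/4}$.

Projecting \eqref{eq:G}, we find that on a fixed complex neighborhood in the variables $J$ the final resonant field is
\[
 \omega(z)\cdot\partial_x+\eps\big[(\bar X+\tfrac12\Omega'(z^*)\bar Z)\cdot\partial_x+\bar Z\,\partial_z\big]+\cO(\eps\kappa).
\]
Substitute $z=z^*+\kappa\zeta$ and $\eps=\kappa^{p+1}$, and note that $v_i\cdot\Omega'(z^*)=0$ when $q_i=p+1$. This gives \eqref{eq:slow} with
\[
 \lambda_0=\kappa^p,\qquad\lambda_i=\kappa^{q_i},\qquad(H,F)=(H_0,F^0)+\cO(\kappa).
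\]
If $c$ is small, the remainder is at most $\rho^{L'}$. Apply Lem.~\ref{lem:fill} to an admissible neighborhood of $D$, and let $\cH$ be $H$ expressed in the original variables at $t=0$. The last assertion of (a) holds because the orbit of the flow is connected.
\end{proof}

\begin{rem}
The exponent in (b) cannot be improved in general. Take the standard form with $\Omega=(z,\omega_0+z^2)$, where $\omega_0$ is the golden mean, and let $z^*=0$. Then $\tau=1$. For a convergent $j/q>\omega_0$, let $g=e^{-q}\sin2\pi q(x_1+x_2)$. These forces are uniformly bounded on a fixed strip and have $\bar Z=0$, and $D=\{1\le\zeta\le2\}$ is admissible by Thm.~\ref{thm:twist}(i) below. The equation $q(\omega_0+z+z^2)=j$ has a root $z_q\asymp q^{-2}$; choose $\kappa=\frac23z_q$.

The pair $(q(x_1+x_2),z)$ evolves by an area-preserving map that is close to a pendulum near $z_q$. By Moser's twist theorem \cite{SM71}, it has an invariant island of area at least $e^{-Cq}$. The tori in (b) are rotational and minimal, so they avoid this island. They therefore miss a volume of at least $\exp(-C\kappa^{-1/2})$.
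\end{rem}

\section{Twist for Tubes}\label{sec:twist}

We now compare \eqref{eq:nondeg} with the KAM condition, which for $d=2$ says that the frequency curve has nonzero curvature:
\begin{equation}\label{eq:curv}
 \det(\Omega',\Omega'')\ne0 .
\end{equation}
This implies that $p$ is $1$ or $2$.

\begin{thm}[Nondegeneracy]\label{thm:twist}
For a suitable choice of the $v_i$, every family is nondegenerate in each of the following cases.
\begin{enumerate}
\item[(i)] $d=2$, $p=1$, \eqref{eq:curv} holds at $z^*$, and the map has standard form. The potential $V$ is arbitrary.
\item[(ii)] $d=2$, $p=2$, \eqref{eq:curv} holds at $z^*$, and every level component of $H_0$ is simple. The map need not have standard form.
\item[(iii)] $d$ is arbitrary, $p=1$, $V$ is not constant, and the functions $v_i\cdot\bar X$ belong to an open and dense set.
\end{enumerate}
\end{thm}

\begin{proof}
When $p=1$, every family has an end at finite energy where $T\to\infty$. Indeed, if $\beta>0$ the rotations end at $E=\max V$, and a family of librations ends when a turning point reaches a critical point of $V$. The case $\beta<0$ is symmetric.

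(i) Choose $v_1\perp\Omega'(z^*)$ with $v_1\cdot\Omega''(z^*)=2$, so that $F_1^0=\zeta^2$. Then $\beta T_1=\oint\zeta\,d\eta$, and so $\beta T_1'=T$. Differentiating a relation $b_0T+b_1T_1+b_2=0$ gives $\beta b_0T'+b_1T=0$. If the relation were nontrivial, $T$ would be an exponential function of $E$. It would then be bounded at the finite end, a contradiction.

(ii) Choose $v_1$ parallel to $\Omega'(z^*)$, so that $F_1^0=\zeta$. On a family with unbounded energy, $|T_1|\asymp|E|^{-1/3}$ and $T\asymp|E|^{-2/3}$, so \eqref{eq:nondeg} holds. Any other family has two critical ends, which cannot both be centers. It therefore ends at a saddle $(\eta_0,\zeta_0)$, with $\beta\zeta_0^2=\Delta$.

Suppose that $\oint(b_0+b_1\zeta)\,dt$ is constant. By \eqref{eq:A}, $b_0+b_1\zeta_0=0$. If $b_1\ne0$, it follows that $\oint(\zeta-\zeta_0)\,dt$ is constant. So is $\beta\oint(\zeta^2-\zeta_0^2)\,dt=\oint d\eta$, and hence so is $\oint(\zeta-\zeta_0)^2dt$. However, the Hessian of $H_0$ is diagonal, so neither separatrix is tangent to $\zeta=\zeta_0$. Thus $\zeta-\zeta_0=e_1y_1+e_2y_2+\dots$ in the Morse coordinates, with $e_1e_2\ne0$. By \eqref{eq:A}, the last integral contains a nonzero multiple of $h\log|h|$. This contradiction shows that $b_1=b_0=0$.

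(iii) Let the $v_i$ span the orthogonal complement of $\Omega'(z^*)$, so that $F_i^0=\frac12v_i\cdot\Omega''(z^*)\zeta^2+v_i\cdot\bar X$. The functions $v_i\cdot\bar X$ can be varied freely, without changing $\bar Z$, by composing $f_\eps$ with shears $x\mapsto x+\eps u(m\cdot x)e$, where $m\cdot e=0$.

On any family, $1$ and $T$ are independent. The measures $d\eta/\sqrt{|E-V|}$ of distinct curves are linearly independent: for librations they have different supports, and for rotations this holds because $V$ is not constant. Hence the functions $E\mapsto\oint u(\eta)\,dt$, with $u$ a trigonometric polynomial, span an infinite-dimensional space. Choosing the $v_i\cdot\bar X$ in turn, we need only avoid a proper closed affine subspace at each step. This proves density. Independence is an open condition, and there are finitely many families.
\end{proof}

\begin{cor}[Standard Map]\label{cor:std}
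Let a three-dimensional map in standard form satisfy \eqref{eq:dioph} and \eqref{eq:curv} at $z^*$. If the level components of $H_0$ are simple, then Thm.~\ref{thm:main} holds for every compact $D$.
\end{cor}

With one more angle, the KAM condition no longer protects the tubes.

\begin{example}
Let $d=3$, $\eta=x_3$ and $V=-\cos2\pi\eta$, and let $(\omega_1,\omega_2)$ be Diophantine. Consider the time-one map of the exact field
\begin{align*}
 \dot x_1&=\omega_1+z^2,&\dot x_2&=\omega_2+\eps+z^3+\frac{\mu}{2\pi q}\cos\theta,\\
 \dot\eta&=z,&\dot z&=-\eps V'(\eta)+\mu z\sin\theta,
\end{align*}
where $\theta=2\pi(qx_2-jt)$. The frequency map $(\omega_1+z^2,\omega_2+z^3,z)$ has nonzero Wronskian, the resonance $z^*=0$ is transverse, and $H_0$ is the pendulum. Take $\mu=\mu_0\eps^2$ with $\mu_0>0$ arbitrarily small. Then the model and the analytic bounds are independent of $q$ and $j$.

Let $j/q>\omega_2$ be a convergent, and set $\eps=j/q-\omega_2<q^{-2}$. Inside the separatrix we have $E=\frac12z^2+\eps V<\eps$ and $|\eta|<\frac12$. There we can define
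\[
 \chi=2E\eta-2\eps\int_0^\eta V=\cO(\eps),\qquad\psi=\theta-2\pi q\chi .
\]
Since $\dot E=\mu z^2\sin\theta$ and $\dot\chi=z^3+2\eta\dot E$, we find
\[
 \dot\psi=\mu\big(\cos\psi+\cO(q\eps)\big).
\]
For large $q$, an orbit that starts with $\psi\in[\pi/4,3\pi/4]$ thus keeps this property until it reaches the separatrix, and meanwhile $\dot E\ge\frac12\mu z^2$.

Suppose that $E$ starts above $-\eps$ and stays below some $E_1<\eps$. Then $\int z^2dt<\infty$. By uniform continuity, $z$ and $\dot z$ tend to zero, and so $V'(\eta)\to0$. This forces $E\to\pm\eps$, which is impossible. Hence there are orbits that start arbitrarily close to the center of the resonance and approach or cross its separatrix. Since $\eps\to0$ as $q\to\infty$, Thm.~\ref{thm:main} would be false if \eqref{eq:nondeg} were replaced by the Wronskian condition.
\end{example}

\section{All Resonances}\label{sec:global}

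A typical curve in the frequency plane misses every double resonance. In three dimensions we can therefore cover the entire phase space with nonresonant and rank-one zones. We follow the strategy of Biasco and Chierchia \cite{BC19}, to whom the condition on the force below is also due.

Consider a map in standard form with $d=2$. Suppose that \eqref{eq:curv} holds on a neighborhood of a compact interval $\cI$, and that $\sum|g_k|e^{2\pi s|k|}<\infty$. Define $V_m$ to be the zero-mean function with $V_m'=-\sum_jg_{jm}e^{2\pi ij\eta}$. We assume that there are $\gamma>0$ and $\tau\ge1$ for which the following hold.
\begin{enumerate}
\item[(A)] On a neighborhood of $\cI$, for all independent $(m,n)$ and $(k,j)$ with $m,k\ne0$,
\[
 |m\cdot\Omega-n|+|k\cdot\Omega-j|\ge\gamma(|m|+|k|)^{-\tau},\qquad
 |m\cdot\Omega-n|+|m\cdot\Omega'|\ge\gamma|m|^{-\tau}.
\]
\item[(B)] For all $m\ne0$, $|g_m|\ge\gamma|m|^{-\tau}e^{-2\pi s|m|}$, and $V_m$ is a Morse function with distinct critical values.
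\end{enumerate}
We show in App.~\ref{app:typical} that (A) holds for almost every translate of $\Omega$, and (B) for almost every $g$.

\begin{thm}[Exponential Filling]\label{thm:global}
Under these hypotheses there is a $b>0$ such that, for all small $\eps>0$, invariant tori fill $\bT^2\times\cI$ up to a volume $\exp(-\eps^{-b})$.
\end{thm}

\begin{proof}
Set $K_0=\eps^{-2b}$, $K=K_0^3$ and $w=K^{-\tau-3}$. The exponents $C$ below do not depend on $b$, and we take $b$ so small that $\eps^{1/2}K^C\to0$ for each of them. Call $z^*$ a resonant point if it lies within $w$ of $\cI$ and $m\cdot\Omega(z^*)=n$ for a coprime $(m,n)$ with $0<|m|\le K_0$. There are at most $K^C$ such points.

\emph{Nonresonant zones.} Let $U$ consist of the points of $\cI$ at distance at least $w$ from all resonant points. On $U$ we have $|k\cdot\Omega-j|\ge w^2$ for $0<|k|\le K_0$. Otherwise (A) would give $|k\cdot\Omega'|\ge\frac12\gamma K_0^{-\tau}$, and there would be a resonant point at distance $\cO(w^2K_0^\tau)<w$.

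Apply Lem.~\ref{lem:nf} with $\Lambda=\{0\}$, cutoff $K_0$, $\alpha=w^2/2$, $r=w^3$, width $s/2$ and $\sigma=s/4$. The remainder is at most $e^{-cK_0}$. The transformation and the $C^2$ change in frequency are $\cO(\eps K^C)$. By \eqref{eq:curv}, Lem.~\ref{lem:kam} applies with $L=2$ on each component of the real $rs/8$-neighborhood of $U$. Thus tori fill $\bT^2\times U$ up to a volume $K^Ce^{-cK_0}$.

\emph{Resonant zones.} The functions $\pm V_m/|g_m|$ have compact closure $\mathcal V$ on the strip $|\mathrm{Im}\,\eta|\le s/2$. Indeed, by (B) they differ from sinusoids of amplitude $1/\pi$ by $\cO(|m|^\tau e^{-2\pi s|m|})$. In particular, every element of $\mathcal V$ is Morse with distinct critical values. Fix $R\ge4$ with $R^2>16\max|V|$ for all $V\in\mathcal V$.

At a resonant point take $U=[z^*-4Rw,z^*+4Rw]$. By (A), Lem.~\ref{lem:nf} applies with cutoff $K$, $\alpha=K^{-\tau-1}$, $r=w$, $\sigma=1/K_0$ and initial width $s-\sigma$. The remainder is at most $2^{1-K_0^2}$, and $\|N-\Pi G\|_{s-2\sigma}\le\eps^2K^C$.

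Since $\sigma|m|\le1$, a resonant field with zero mean in $\eta$ and unit norm at this width is bounded on $|\mathrm{Im}\,\eta|\le s/2$ by
\[
 \sup_{j\ge1}e^{\pi sj-2\pi(s-2\sigma)j|m|}\le Ce^{-2\pi s|m|}\le K^C|g_m| .
\]
Using \eqref{eq:G} and Cauchy's estimate in $z$, we can therefore write the normal form as
\begin{equation}\label{eq:zone}
 \tilde\Omega(z)\cdot\partial_x-\eps V_m'(\eta)\big(\partial_z+\tfrac12\Omega'(z^*)\cdot\partial_x\big)
 +\cO\big(\eps|g_m|K^C(|z-z^*|+\eps)\big),
\end{equation}
where $\tilde\Omega=\Omega+\cO(\eps^2K^C)$.

Let $\tilde z=z^*+\cO(\eps K^C)$ be the root of $m\cdot\tilde\Omega=n$, and put $\beta=m\cdot\tilde\Omega'(\tilde z)$. By (A), $|\beta|\ge\frac12\gamma K_0^{-\tau}$. Choose $v_1\perp\tilde\Omega'(\tilde z)$ with $v_1\cdot\tilde\Omega''(\tilde z)=2$. The width of the resonance is
\[
 \kappa_m=(\eps|g_m|/|\beta|)^{1/2},\qquad e^{-CK_0}\le\kappa_m\le\eps^{1/2}K^C .
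\]
For each scale $\kappa=2^i\kappa_m\le w$, $i\ge0$, put $z=\tilde z+\kappa\zeta$. Then \eqref{eq:zone} takes the form \eqref{eq:slow} with $\lambda_0=\beta\kappa$, $\lambda_1=\kappa^2$ and
\[
 H=\tfrac12\zeta^2\pm4^{-i}V_m/|g_m|+o(1),\qquad F_1=\zeta^2+o(1).
\]
The errors are $\cO(K_0^{\tau+1}w+\eps^{1/2}K^C)$, uniformly in $z^*$ and $i$, on a fixed complex neighborhood of $|\zeta|\le2R$.

For $i=0$ take $D=\{|\zeta|\le R\}$, with the models $(\frac12\zeta^2+V,\zeta^2)$, $V\in\mathcal V$. For $i\ge1$ take $D=\{R/2\le|\zeta|\le R\}$, with the models $(\frac12\zeta^2+aV,\zeta^2)$, $0\le a\le1$. In the second case $D$ meets no critical level, by the choice of $R$. In both cases $D$ is admissible by Thm.~\ref{thm:twist}(i), and the level components that meet it lie in $|\zeta|<2R$. Both sets of models are compact, so the constants in Lem.~\ref{lem:fill} can be chosen uniformly.

Take $\rho=\exp(-K_0^{3/2})$. Hypothesis (2) of that lemma holds because $\kappa\ge e^{-CK_0}$, and because B\'ezout's identity provides an $M$ with entries at most $|m|$. Hypothesis (3) holds because $2^{1-K_0^2}/\kappa\le\rho^{L'}$. The $\cO(K_0)$ sets $D$ cover $|z-\tilde z|\le2w$, and the normalizing transformation moves $z$ by much less than $w$. Thus tori fill the zone $|z-z^*|\le w$ up to a volume $CK_0\rho$.

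The total volume that is missed is at most $K^Ce^{-cK_0}\le\exp(-\eps^{-b})$.
\end{proof}

\begin{rem}
No such bound is possible with rotational tori alone. By Cor.~\ref{cor:std}, the tubes of a single resonance already occupy a volume of order $\eps^{1/2}$.
\end{rem}

\section{Conclusion}

We have shown that the averaged phase portrait near a rank-one resonance describes the dynamics for all time. Its closed curves correspond to invariant tori that fill all but an exponentially small part of the zone, and these tori confine the remaining orbits to exponentially thin layers. Unlike the finite-time theorem of \cite{DM12}, this result does not track the phase of an orbit along its curve.

The twist condition needed inside a resonance is \eqref{eq:nondeg}. For the three-dimensional standard map it follows from the KAM condition, whether the resonance is transverse or tangent. In four dimensions it does not, and the tubes can be destroyed even though the Wronskian is nonzero.

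Two cases remain open. Theorem~\ref{thm:main} does not cover a level that contains a degenerate critical point or several saddles, as at $\Delta=0$ and $\Delta=\Delta_R$ in \S\ref{sec:example}. Theorem~\ref{thm:global} requires all harmonics of the force to be present. For a trigonometric polynomial, such as the force of \S\ref{sec:example}, we have therefore treated the forced resonances but not all of the others.

\appendix
\section{Typical Frequency Maps and Forces}\label{app:typical}

We verify (A) and (B) with $\tau=8$. Replace $\Omega$ by $\Omega+a$, with $a\in[0,1]^2$, and put $Q=|m|+|k|$.

If $m$ and $k$ are parallel, the left side of the first inequality in (A) is at least $1/Q$. Otherwise the inequality can fail only if $\Omega(z)+a$ comes within $C\gamma Q^{-7}$ of the intersection of the two resonance lines. Since the frequency curve has finite length, this excludes a set of $a$ with area $\cO(\gamma Q^{-7})$. For each $Q$ there are $\cO(Q^5)$ relevant pairs of lines, so the total area is $\cO(\gamma)$.

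By \eqref{eq:curv}, the set where $|m\cdot\Omega'|<\gamma|m|^{-8}$ consists of a bounded number of intervals. On each of them $m\cdot\Omega$ varies by $\cO(\gamma|m|^{-8})$. The second inequality in (A) thus excludes an area $\cO(\gamma|m|^{-8})$ for each $m$, and again $\cO(\gamma)$ in total. Letting $\gamma\to0$ proves (A) for almost every $a$.

Now take any force $g$, and add $|k|^{-3}e^{-2\pi s|k|}u_k$ to each $g_k$, $k\ne0$. Here the $u_k$ are uniformly distributed in the unit disk, and are independent apart from the relation $u_{-k}=\bar u_k$. The lower bound in (B) fails with probability at most $\gamma^2\sum|m|^{-10}$, which tends to zero with $\gamma$.

Finally, fix $m$ and all coefficients other than $g_{\pm m}$, and write $V_m=V^*+A\cos2\pi\eta+B\sin2\pi\eta$. The equations $V_m'=V_m''=0$ confine $(A,B)$ to a curve parameterized by $\eta$. Off this curve the critical values are smooth functions of $(A,B)$, with distinct gradients $(\cos2\pi\eta_i,\sin2\pi\eta_i)$. They therefore coincide only on a null set. Thus (B) holds with probability one.

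\end{document}
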